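\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}\newcommand{\ep}{\epsilon}\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}\newcommand{\te}{\theta}\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}\newcommand{\De}{\Delta}\newcommand{\La}{\Lambda}
\newcommand{\RR}{\mathbb R}\newcommand{\pd}{\partial}
\newcommand{\cE}{\mathcal E}\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}\newcommand{\loc}{_{\mathrm{loc}}}
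\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Sharp well-posedness in asymptotically AdS spaces]{The sharp range of well-posedness for nonlinear wave equations with data on the conformal boundary of an asymptotically anti-de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation $\square_g\phi-\mu\phi=\Ga\,g(\nabla\phi,\nabla\phi)$ on an asymptotically anti-de Sitter space, with a datum prescribed at conformal infinity. For every mass above the Breitenlohner--Freedman bound, we determine the decay of $\Ga$ and the Sobolev regularity of the datum that guarantee local well-posedness. Both thresholds improve a theorem of Enciso and Kamran, and counterexamples show that they are optimal, endpoints included.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this paper is to find the exact conditions under which the equation
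\begin{equation}\label{NLW}
\square_g\phi-\mu\phi=\Ga\,g(\nabla\phi,\nabla\phi)
\end{equation}
can be solved with data at infinity. The background is a Lorentzian manifold of dimension $n\geq3$ whose ends are modeled on the anti-de Sitter (AdS) metric
\[
x^{-2}\big[dx^2-(1+\tfrac14x^2)^2dt^2+(1-\tfrac14x^2)^2g_{\mathbb S^{n-2}}\big],
\]
and the coefficient $\Ga$ is of order $x^q$ at the conformal boundary $\{x=0\}$. We assume that the mass parameter is above the Breitenlohner--Freedman bound \cite{BF}, and put
\[
\al:=\Big[\Big(\frac{n-1}2\Big)^2+\mu\Big]^{1/2}>0,\qquad \De:=\frac{n-1}2-\al .
\]
The dominant behavior of linear waves at infinity is $x^\De$. Given a function $f$ on the boundary that vanishes for $t<0$, one therefore imposes
\begin{equation}\label{BC}
x^{-\De}\phi|_{x=0}=f,\qquad \phi=0\quad\text{for }t<0 .
\end{equation}
In the AdS/CFT correspondence \cite{Maldacena,Witten}, this is the problem of recovering a field in the bulk from its source on the boundary.

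The linear theory is due to Vasy \cite{Vasy}, Holzegel \cite{Holzegel} and Warnick \cite{Warnick}, among others. The associated Dirichlet-to-Neumann map is studied in \cite{EGV,EUW}. For the nonlinear problem \eqref{NLW}--\eqref{BC}, the best result we know of is that of Enciso and Kamran \cite[Theorem 8.1]{EK}, who proved local well-posedness for $f\in H^l$ under hypotheses that force
\[
q>\al+\frac52,\qquad l>\al+\frac{3n+1}2 .
\]
They subtract a formal expansion from $\phi$ and estimate the remainder in twisted Sobolev spaces. Each step of the expansion costs two derivatives of $f$. They later treated the Einstein equations by the same strategy, again with a loss of derivatives \cite{EK2}.

We shall prove in Theorem \ref{T.main} that the problem is locally well posed whenever
\begin{equation}\label{qrange}
q>\al-\frac{n-1}2\qquad\text{or}\qquad \mu=q=0,
\end{equation}
and
\begin{equation}\label{lrange}
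l>l_*:=\al+\max\Big\{\frac{n-2}2,\,-q\Big\}.
\end{equation}
For a massless field in four dimensions, for instance, the conditions $q>5$ and $l\geq11$ of \cite{EK} become $q\geq0$ and $l>\frac52$. The boundary metric may be curved and time dependent, and integer values of $2\al$ need no special treatment. For $\al<\frac12$ the datum may even be unbounded.

Theorem \ref{T.sharp} shows that neither condition can be relaxed. If \eqref{qrange} fails, there are smooth data that are not attained, in the sense of Theorem \ref{T.main}, by any solution. At $l=l_*$ there is a bounded sequence of smooth data whose solutions break down at times tending to zero. For $\mu\neq0$ the obstruction on $q$ holds for every metric and every $\Ga$ of exact order $x^q$. The other two counterexamples use specially chosen coefficients $\Ga$ on an end that is locally isometric to AdS. All the results are local in time, and the limiting mass $\al=0$ is not considered.

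The main step is a linear estimate with no loss of derivatives (Theorem \ref{T.linear}): a datum in $H^l$ produces a wave with $l-\al+\frac12$ derivatives. To get $m+1>1$ derivatives one thus needs $l=m+\al+\frac12$, whereas \cite[Theorem 7.2]{EK} needs $l>2m+1+\al$. For $\al=\frac12$ this is the classical count for the Dirichlet problem \cite{LLT}. In one space dimension the dual trace estimate was obtained spectrally by Gueye \cite{Gueye}. In higher dimensions, the need for such fractional estimates is discussed by Jena and Shao \cite{JS}, and Wei \cite{Wei} studies Neumann traces in the ball by separation of variables.

The proof combines three ideas. The first is to carry out the peeling procedure of \cite{EK} separately at each boundary frequency $\la$, and only in the layer $x\lesssim1/\la$, where it costs nothing. The second is a smoothing estimate that gains half a normal derivative. It is in the spirit of Kato smoothing \cite{Kato} for inverse-square potentials \cite{BPST}, and the decomposition around the glancing set that we use is familiar from the study of boundary traces \cite{Tataru}. The third is Nirenberg's exponential substitution (see \cite{Klainerman}), which removes the terms quadratic in $\nabla\phi$. It lets us work just above the critical interior regularity $\frac{n-1}2$, as Klainerman and Machedon \cite{KM} did for this null form in Minkowski space.

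Sections \ref{S.defs} and \ref{S.ineq} introduce the function spaces and their product estimates. The smoothing estimate is proved in Section \ref{S.smooth} and combined with the energy inequality in Section \ref{S.energy}. The linear and nonlinear problems are solved in Sections \ref{S.linear} and \ref{S.nonlinear}, and Section \ref{S.sharp} contains the counterexamples.

\section{Definitions and notation}\label{S.defs}

We write $d:=n-1\geq2$ and fix a smooth nonincreasing function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Let $\cM=\RR_t\times\Sigma$, where $\Sigma$ is the interior of a compact $d$-manifold with boundary $Y$ and boundary defining function $x$. Points of $\cI:=\RR\times Y$ are denoted by $y=(t,\te)$. We put $z:=\log x$, and a prime always means $\pd_z=x\pd_x$. A function is $\cO(x^m)$ if its quotient by $x^m$ is bounded near $x=0$, for bounded $t$, together with all its derivatives in $(z,y)$.

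\begin{definition}
A smooth Lorentzian metric $g$ on $\cM$ is \emph{asymptotically AdS} if
\[
\bar g:=x^2g=dx^2+h+\cO(x^2)
\]
in the coordinates $(x,y)$, where $h$ is a Lorentzian metric on $\cI$, and if $\pd_t$ and $dt$ are timelike for $\bar g$ up to the boundary.
\end{definition}

The ends in \cite{EK} are of this form, with $h=-dt^2+g_{\mathbb S^{n-2}}$. For short times only a neighborhood of $\{x=t=0\}$ will matter. We may thus make $\bar g$ independent of $t$ for large $|t|$ and cut off the error $\cO(x^2)$ at a small value of $x$. This gives a metric on the \emph{extended patch} $(0,\infty)\times\cI$, where we work until the end of Section \ref{S.linear}. There, $\cO(1)$ denotes a function that is globally bounded with all its derivatives in $(z,y)$, and terms $\cO(x^m)$ with $m>0$ are understood to vanish for $x\geq1$.

Let $\ga$ be a large dyadic number, and define $L$ by
\[
(\square_g-\mu)(e^{\ga t}x^{d/2}u)=\bar g^{xx}e^{\ga t}x^{d/2}Lu .
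\]
From $\square_g=x^2\square_{\bar g}+(2-n)x\bar g^{xb}\pd_b$ one finds $L=e^{-\ga t}L_0e^{\ga t}$, with
\begin{multline}\label{L}
L_0u=u''-\al^2u+x^2\big(h^{ik}+\cO(x^2)\big)\pd_{y^i}\pd_{y^k}u+\cO(x^3)\pd_yu'\\
+\cO(x^2)u'+x^2\big(\cO(1)\pd_yu+\cO(1)u\big).
\end{multline}
Implicit constants may depend on $\ga$ unless we say otherwise.

Fix a Riemannian metric on $Y$, use the product measure $dy=dt\,d\te$, and set $\La:=(-\pd_t^2-\De_Y)^{1/2}$. The letters $\la,\nu$ run over the dyadic numbers $\geq\ga$. We put
\[
S_\ga:=\chi(\La/\ga),\qquad S_\la:=\chi(\La/\la)-\chi(2\La/\la)\quad(\la>\ga),\qquad u_\la:=S_\la u .
\]
A function \emph{has frequency $\la$} if its $\La$-spectrum lies in the support of the multiplier $S_\la$. We use the following standard facts, which also hold for functions with values in a Hilbert space.

The $S_\la$ form a bounded family of pseudodifferential operators of order zero. If $Q$ is a differential operator of order $m$ on $\cI$ whose coefficients are bounded with their derivatives, and $w$ has frequency $\nu$, then
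\begin{equation}\label{comm}
\|[S_\la,Q]w\|_{L^2(\cI)}\leq C_N\la^{m-1}\min(\la/\nu,\nu/\la)^N\|w\|_{L^2(\cI)}
\end{equation}
for all $N$, with $C_N$ independent of $\ga$. Each $S_\la$ is a convolution in $t$ with an operator-valued kernel of $L^1$ norm $O(1)$, so it is also bounded on $L^\infty_tL^2_\te$. For $w$ of frequency $\la$ we have the Bernstein inequalities
\[
\|w\|_{L^\infty_tL^2_\te}\lesssim\la^{\frac12}\|w\|_{L^2(\cI)},\qquad
\|w\|_{L^\infty(\cI)}\lesssim\la^{\frac{d-1}2}\|w\|_{L^\infty_tL^2_\te}.
\]
Moreover, $\|\pd_y^mw\|\lesssim\la^m\|w\|$ and $\la\|w\|\lesssim\|\pd_yw\|+\ga\|w\|$, both in $L^2(\cI)$ and in $L^\infty_tL^2_\te$.

From now on $\|\cdot\|$ is the norm of $L^2(dz\,dy)$, and $\|\cdot\|_j$ is the same norm over $I_j:=\{|z-j|\leq1\}$, $j\in\mathbb Z$. Let $x_j:=e^j$, and let $\eta_j(z)=\eta(z-j)$ be a partition of unity subordinate to the $I_j$. We abbreviate $H^s_z:=H^s(\RR_z;L^2(\cI))$ and $L^\infty L^2:=L^\infty_tL^2_{z,\te}$, and set
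\[
\om_\la:=\frac{\la x}{1+\la x},\qquad D_\la w:=\big(w',(1+\la x)w\big).
\]
Solutions and sources at frequency $\la$ will be measured by
\begin{align*}
\|w\|_{X_\la}&:=\sup_j\|\eta_jw\|_{H^{1/2}_z}+\la^{-\frac12}\Big(\|\om_\la D_\la w\|+\sup_j\|\eta_jD_\la w\|_{L^2\cap L^\infty L^2}\Big),\\
\|G\|_{N_\la}&:=\inf_{G=G_1+G_2}\Big(\sum_j\|\eta_jG_1\|_{H^{-1/2}_z}+\la^{-\frac12}\|x^{-1}G_2\|\Big).
\end{align*}
Note that $\la^{1/2}\|xw\|\leq\|w\|_{X_\la}$, and that functions of $z$ bounded in $C^1$ are bounded multipliers for both norms.

\begin{definition}
For $p>\frac12$, $0\leq\be\leq\al$ and $E\in\{X,N\}$, the space $E^{p,\be}$ has norm
\[
\|u\|_{E^{p,\be}}:=\Big(\sum_\la\la^{2p}\|\om_\la^\be u_\la\|_{E_\la}^2\Big)^{1/2}.
\]
We denote by $\cX^l_T$ the space of restrictions to $\{t<T\}$ of the elements of $X^{l-\al,\al}$ that vanish for $t<0$.
\end{definition}

The weight allows $u_\la$ to grow like $(\la x)^{-\be}$ in the layer $\la x\leq1$. The spaces increase with $\be$, and a change of $\ga$ gives an equivalent norm. Since $p>\frac12$, summing over $\la$ shows that $X^{p,\be}\subset H^1\loc$ and
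\begin{equation}\label{crude}
\sup_{x\leq1}x^\be\|u(x,\cdot)\|_{L^2(\cI)}+\sup_{j\leq0}x_j^\be\|u'\|_j\lesssim\|u\|_{X^{p,\be}}.
\end{equation}

\section{Inequalities for the frequency-weighted spaces}\label{S.ineq}

In this section we show that $X^{p,\al}$ is an algebra for a weighted product. We begin with a criterion for summing pieces that are only roughly localized in frequency.

\begin{lemma}\label{L.sum}
Let $E\in\{X,N\}$. Suppose that $\|\om_\nu^\be\pd_y^mF^\nu\|_{E_\nu}\leq\nu^mc_\nu$ for all $m$ up to a large integer depending on $p$ and $\be$. Then
\[
\Big\|\sum_\nu F^\nu\Big\|_{E^{p,\be}}^2\lesssim\sum_\nu\nu^{2p}c_\nu^2 .
\]
\end{lemma}

\begin{proof}
For $\la\leq\nu$ we have $\om_\la\leq\om_\nu$ and $\|\cdot\|_{E_\la}\leq(\nu/\la)^{1/2}\|\cdot\|_{E_\nu}$, so
\[
\la^p\|\om_\la^\be S_\la F^\nu\|_{E_\la}\lesssim(\la/\nu)^{p-\frac12}\nu^pc_\nu .
\]
For $\la>\nu$, changing the weight and the norm costs a fixed power of $\la/\nu$, while writing $S_\la=(\La^{-2m}S_\la)\La^{2m}$ gains $(\nu/\la)^{2m}$. Schur's test concludes the proof.
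\end{proof}

Applying the lemma to the images of the pieces $u_\nu$, we obtain the following.

\begin{corollary}\label{C.ops}
Multiplication by an $\cO(1)$ function is bounded on $X^{p,\be}$. For $\ep>0$, every operator of the form
\begin{equation}\label{ops}
\cO(x^\ep)\pd_z+\cO(x^\ep)+x^2\big(\cO(1)\pd_y+\cO(1)\big)
\end{equation}
is bounded from $X^{p,\be}$ to $N^{p,\be}$.
\end{corollary}

Here the first two terms of \eqref{ops} go into the component $G_1$, where $x^\ep$ makes the sum over $j$ converge. The last one goes into $G_2$.

\begin{proposition}\label{P.prod}
Let $\si\geq\al$ and $p\geq p_0>\max\{\frac{d-1}2,\frac d2-\si\}$. There is $\de>0$ such that
\begin{gather}
|\chi(x)x^\si u_\la|\lesssim\la^{-\de}\|u\|_{X^{p_0,\al}},\label{Morrey}\\
\|\chi(x)x^\si uv\|_{X^{p,\al}}\lesssim\|u\|_{X^{p_0,\al}}\|v\|_{X^{p,\al}}+\|u\|_{X^{p,\al}}\|v\|_{X^{p_0,\al}}.\label{prod}
\end{gather}
\end{proposition}

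\begin{proof}
Take $\de\in(0,\frac12)$ with $p_0\geq\max\{\frac{d-1}2,\frac d2-\si\}+2\de$, and put
\[
[U]_\nu:=\sup_{j,y}\Big(\|\eta_jU(\cdot,y)\|_{H^{1/2+\de}(\RR)}+(1+\nu x_j)^{-\frac12}\|\eta_jU(\cdot,y)\|_{H^1(\RR)}\Big).
\]
Then $\|Uw\|_{X_\nu}\lesssim[U]_\nu\|w\|_{X_\nu}$. Indeed, functions in $H^{1/2+\de}(\RR)$ are bounded and multiply $H^{1/2}(\RR)$. The remaining term $U'w$ is handled for each fixed $y$ by the inequality $\|w\|_{L^\infty(I_j)}\lesssim(1+\nu x_j)^{-1/2}\|D_\nu w\|_{L^2(I_j)}$.

Let $\|u\|_{X^{p_0,\al}}=1$. The $L^\infty L^2$ part of the norm, interpolation in $z$ and Bernstein's inequality give, for $0\leq s\leq1$,
\[
\sup_y\|\eta_jx^\si\pd_y^mu_\la\|_{H^s(\RR)}\lesssim\la^{m+\frac d2-p_0}\,x_j^\si\,\om_\la(x_j)^{-\al}(1+\la x_j)^{s-1}.
\]
Take $s=\frac12+\de$. If $\la x_j\leq1$, the right side is $O(\la^{m+d/2-p_0-\si})$ because $\si\geq\al$. If $1/\la\leq x_j\lesssim1$, it is $O(\la^{m+\de+(d-1)/2-p_0}x_j^{\si-1/2})$. In both cases it is $O(\la^{m-\de})$. For $\nu\geq\la$ the second term of $[\,\cdot\,]_\nu$ obeys the same bound, so
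\[
[\chi(x)x^\si\pd_y^mu_\la]_\nu\lesssim\la^{m-\de}\qquad(\la\leq\nu).
\]
This proves \eqref{Morrey}. To prove \eqref{prod}, write
\[
uv=\sum_\nu\Big(v_\nu\sum_{\la\leq\nu}u_\la+u_\nu\sum_{\la<\nu}v_\la\Big).
\]
Attach $\chi(x)x^\si$ to the inner sums, estimate them in $[\,\cdot\,]_\nu$, and apply Leibniz's rule and Lemma \ref{L.sum}.
\end{proof}

\section{Smoothing estimates at infinity}\label{S.smooth}

At a fixed frequency, $Lu=G$ is an ordinary differential equation in $z$ with operator coefficients. We now show that the first term of the $X_\la$ norm is controlled by the energy and the source. In this section $|\cdot|$ denotes the norm of $L^2(\cI)$ and the associated operator norm, and we take real parts of all inner products.

\begin{theorem}\label{T.smooth}
Let $A$, $R(z)$ be bounded self-adjoint operators and $B(z)$ bounded skew-adjoint operators on $L^2(\cI)$, smooth in $z$, with
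\[
|R|+|R'|\lesssim x^2\la^2,\quad |B|\lesssim x^2\la,\quad |[A,R]|\lesssim x^2\la^3,\quad |[A,B]|\lesssim x^3\la^2 .
\]
If $D_\la w\in L^2$ and
\begin{equation}\label{ode}
w''-\al^2w+x^2(A+R)w+Bw'=G,
\end{equation}
then, uniformly in $\la\geq1$,
\[
\sup_j\|\eta_jw\|_{H^{1/2}_z}\lesssim\la^{-\frac12}\|D_\la w\|+\|G\|_{N_\la}.
\]
\end{theorem}

\begin{proof}
Normalize the right side to be $1$. We fix a small constant $c\in(0,e^{-3})$ that depends only on $\al$ and on the constants in the hypotheses.

\emph{Step 1: spectral decomposition.} Let $\rho$ run over $2^i\rho_0$, $i\geq0$, where $\rho_0:=\la^{1/2}$. Put $\Pi_{\leq\rho}:=\chi(A/\rho^2)$, $\Pi_{\rho_0}:=\Pi_{\leq\rho_0}$, and $\Pi_\rho:=\Pi_{\leq\rho}-\Pi_{\leq\rho/2}$ for $\rho>\rho_0$. Let $\Pi$ be $\Pi_\rho$ or $\Pi_{\leq\rho}$. On its range $A\leq2\rho^2$, and on the range of $\Pi_\rho$ with $\rho>\rho_0$ we also have $A\geq\rho^2/4$.

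The derivative of $\chi$ has an integrable Fourier transform, and $|[e^{isA},Q]|\leq|s|\,|[A,Q]|$ for bounded $Q$. Hence $|[\Pi,Q]|\lesssim\rho^{-2}|[A,Q]|$. It follows that $W:=\Pi w$ solves \eqref{ode} on $\{x<\rho/\la\}$ with right side $H:=\Pi G+F$, where $F$ is supported in $\{x\leq\rho/\la\}$ and
\[
x^{-1}|F|\lesssim(\la x/\rho)^2|D_\la w| .
\]
Set $M(W):=\la^{1/2}\|xW\|+\|H\|_{N_\la}$. For each $x$ the factors $(\la x/\rho)^2$ are summable over $\rho\geq\la x$. With the almost orthogonality of the $\Pi_\rho$ and Minkowski's inequality, this gives
\begin{equation}\label{sumM}
\sup_\rho M(\Pi_{\leq\rho}w)^2+\sum_\rho M(\Pi_\rho w)^2\lesssim1 .
\end{equation}

Fix $W$, and write $M:=M(W)$ and $k_j:=1+\rho x_j$. We can split $H=H_0+H_1'$ so that
\begin{equation}\label{split}
\sum_{x_j\leq\rho/\la}\big(k_j^{-\frac12}\|H_0\|_j+k_j^{\frac12}\|H_1\|_j\big)\lesssim M .
\end{equation}
Indeed, write $H=G_1+G_2$ as in the definition of $N_\la$. Cut $\eta_jG_1$ at $z$-frequency $k_j$, write the high part as a derivative, and localize again near $I_j$. The term $G_2$ goes into $H_0$, since $k_j^{-1/2}\la^{1/2}x_j\leq(\la x_j/\rho)^{1/2}$ is summable. In the opposite direction, interpolation gives
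\begin{equation}\label{nj}
\|\eta_jW\|_{H^{1/2}_z}\lesssim n_j:=k_j^{\frac12}\|W\|_j+k_j^{-\frac12}\|W'\|_j .
\end{equation}

\emph{Step 2: the region $x\sim\rho/\la$.} For $x\leq\rho/\la$ we have $|R|\lesssim\rho^2$ and $|B|\lesssim\rho x$. Pairing the equation with $\zeta^2W$, where $\zeta(z)$ is a cutoff supported in this region, we get
\begin{equation}\label{cacc}
\tfrac12\|(\zeta W)'\|^2+\al^2\|\zeta W\|^2\leq C\|\rho x\zeta W\|^2+\|\zeta'W\|^2+\Big|\int\ip H{\zeta^2W}\,dz\Big|,
\end{equation}
with $C$ independent of $c$. Suppose that $I_j\subset\{x\leq c\rho/\la\}$ and $x_j\sim\rho/\la$. Then $k_j\sim\la x_j^2$, because $\rho^2\geq\la$. The $L^2$ norm of $W$ on $\{|z-j|\leq2\}$ is therefore $O(k_j^{-1/2}M)$. Taking $\zeta$ supported there and equal to $1$ on $I_j$, \eqref{split} and \eqref{cacc} give $\|W'\|_j^2\lesssim k_jM^2$. Thus $n_j\lesssim M$.

\emph{Step 3: the region $J:=\{c^2/\rho\leq x\leq c\rho/\la\}$.} Let $W=\Pi_\rho w$ with $\rho>\rho_0$. On $J$ we have $|R|\leq\rho^2/8$. Put $k:=\rho x\geq c^2$, $Z:=W'+\frac12W-H_1$ and
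\[
\cE:=\frac1\rho\Big(\frac{|Z|^2}x+x\ip{(A+R)W}W\Big)\sim k^{-1}|Z|^2+k|W|^2 .
\]
The equation and the identity $\ip{BZ}Z=0$ yield
\begin{multline*}
\rho\,\cE'=\frac2x\Big\langle Z,\big(\al^2-\tfrac14\big)W+B\big(\tfrac12W-H_1\big)+H_0+\tfrac12H_1\Big\rangle\\
+x\ip{R'W}W+2x\ip{(A+R)W}{H_1}.
\end{multline*}
Consequently
\[
|\cE'|\lesssim\Big(\frac1{\rho x}+\frac{\la x}\rho\Big)\cE+\big(k^{-\frac12}|H_0|+k^{\frac12}|H_1|\big)\cE^{\frac12}.
\]
The coefficient of $\cE$ has a bounded integral over $J$ with respect to $dz$. By Step 2, $\cE\lesssim M^2$ at some point of the last interval $I_j$ contained in $J$. Gronwall's inequality and \eqref{split} then give $\sup_J\cE\lesssim M^2$. Hence $n_j\lesssim M$ whenever $I_j\subset J$, and $\|W\|_{L^2(J)}\lesssim M$. These two conclusions also hold for $\rho=\rho_0$, by Step 2 and the definition of $M$, since then $x\sim\rho/\la$ throughout $J$.

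\emph{Step 4: the region $\rho x\leq c/2$.} Let $W=\Pi_\rho w$ and take $\zeta=\chi(2\rho x/c)$ in \eqref{cacc}. As $\al>0$ and $c$ is small, the first term on the right can be absorbed. The second is $O(M^2)$ because $\zeta'$ is supported in $J$, and the third is $O(M\|\zeta W\|_{H^1_z})$. So $\|\zeta W\|_{H^1_z}\lesssim M$. Together with Step 3, this proves
\[
\|\eta_j\Pi_\rho w\|_{H^{1/2}_z}\lesssim M(\Pi_\rho w)\qquad\text{whenever }I_j\subset\{x\leq c\rho/\la\}.
\]

Finally, given $j$, let $\bar\rho$ be the least $\rho$ for which this inclusion holds, and write $w=\Pi_{\leq\bar\rho}w+\sum_{\rho>\bar\rho}\Pi_\rho w$. The sum is controlled by the last estimate, almost orthogonality and \eqref{sumM}. So is the first term if $\bar\rho=\rho_0$. Otherwise $x_j\sim\bar\rho/\la$, and Step 2 applies to it.
\end{proof}

\section{Energy estimates at infinity}\label{S.energy}

We next solve $Lu=G$ in the spaces with $\be=0$, which corresponds to a vanishing boundary datum.

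\begin{proposition}\label{P.apriori}
Let $\frac12<p\leq P$, and let $\ga$ be large depending on $P$. If $Lu\in N^{p,0}$ and $\sum_\la\la^{-2P-1}\|D_\la u_\la\|^2<\infty$, then
\[
\|u\|_{X^{p,0}}\lesssim\|Lu\|_{N^{p,0}}.
\]
\end{proposition}

\begin{proof}
In this proof $C$ is independent of $\ga$. Since $\pd_t$ and $dt$ are timelike, the multiplier $\pd_tU$ for \eqref{L} produces an energy
\[
E(t)\sim\int\big(|U'|^2+(1+x^2)|U|^2+x^2|\pd_yU|^2\big)\,dz\,d\te
\]
that satisfies
\begin{equation}\label{energy}
\pd_tE\leq CE+2\Big|\int L_0U\,\pd_tU\,dz\,d\te\Big| .
\end{equation}
Let $G:=Lu$, and set
\begin{gather*}
e_\la:=\la^{-\frac12}\|D_\la u_\la\|,\qquad b_\la:=\la^{-\frac12}\|D_\la u_\la\|_{L^\infty L^2},\qquad s_\la:=\sup_j\|\eta_ju_\la\|_{H^{1/2}_z},\\
g_\la:=\|G_\la\|_{N_\la},\qquad \tilde e_\la:=\sum_\nu\min(\la/\nu,\nu/\la)^{P+1}e_\nu .
\end{gather*}
We have $Lu_\la=G_\la+[L,S_\la]u$. Since $\ga\leq\la$, \eqref{L} and \eqref{comm} give
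\[
\la^{-\frac12}\|x^{-1}[L,S_\la]u\|\leq C\tilde e_\la .
\]

Up to terms whose $N_\la$ norm is at most $C_\ga e_\la$,
\[
Lu_\la=u_\la''-\al^2u_\la+x^2(Q_0+Q_1)u_\la+Q_2u_\la' .
\]
Here $Q_0,Q_1$ are symmetric second order operators on $\cI$, $Q_0$ does not depend on $z$, and $Q_1$ has $\cO(x^2)$ coefficients. The operator $Q_2$ is skew-symmetric of first order with $\cO(x^3)$ coefficients. Apply $\tilde S:=\chi(\La/2\la)$, which fixes $u_\la$, and let $A,R,B$ be $\tilde SQ_i\tilde S$ for $i=0,1,2$. The hypotheses of Theorem \ref{T.smooth} hold, because $[Q_0,Q_i]$ gains one order and commutators with $\tilde S$ gain a factor $\la^{-1}$. Therefore
\begin{equation}\label{s}
s_\la\leq C_\ga(g_\la+\tilde e_\la).
\end{equation}

Now apply \eqref{energy} to $U=e^{\ga t}u_\la$, which is smooth in $y$ with values in $H^1(\RR_z)$. Multiply by $e^{-2\ga t}$ and integrate in time. The operator $\pd_t+\ga$ costs a factor $C\la$ on $u_\la$, and the two components of $N_\la$ pair with $s_\la$ and $e_\la$ respectively. We obtain
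\[
\ga e_\la^2+C_\ga^{-1}b_\la^2\leq Cg_\la(s_\la+e_\la)+C\tilde e_\la e_\la\leq C_\ga g_\la^2+C\tilde e_\la^2,
\]
where the last step uses \eqref{s} and Young's inequality.

Multiply by $m_\la^2$, with $m_\la:=\min(\la^p,\kappa\la^{-P})$, and sum. By Schur's test, $\sum m_\la^2\tilde e_\la^2\leq C\sum m_\la^2e_\la^2<\infty$ with $C$ independent of $\kappa$. This term is absorbed when $\ga$ is large. Letting $\kappa\to\infty$ and using \eqref{s} again finishes the proof.
\end{proof}

\begin{corollary}\label{C.zero}
For large $\ga$, $L$ has a bounded right inverse $N^{p,0}\to X^{p,0}$. On $C^\infty_c$ it gives a forward solution that obeys the finite speed of propagation of $\bar g$.
\end{corollary}

\begin{proof}
Let $G\in C^\infty_c$. As in \cite{Holzegel}, solve the regular forward Dirichlet problem on $\{\ep<x<1/\ep\}$. The inequality \eqref{energy} is uniform in $\ep$, so a weak limit gives a solution with $\sum\|D_\la u_\la\|^2<\infty$ and the stated support property. Proposition \ref{P.apriori} applies to it. Truncating in frequency, in $z$ and in $t$, and mollifying in $z$, one sees that $C^\infty_c$ is dense in each $N^{p,\be}$.
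\end{proof}

\section{Peeling off and holography for the linear equation}\label{S.linear}

To allow a nonzero boundary datum, we remove the large part of the solution one frequency at a time. Let $K$ be convolution in $z$ with $-e^{-\al|z|}/2\al$. It inverts $\pd_z^2-\al^2$, and
\begin{equation}\label{K}
\|\eta_iK(\eta_jG)\|_{H^1_z}\lesssim e^{-\al|i-j|}\|\eta_jG\|_{H^{-1/2}_z}.
\end{equation}
Boundary values are understood as limits in $L^2(\cI)$ as $x\to0$.

\begin{lemma}\label{L.peel}
Let $0<\be\leq\al$ and $\be_1:=\max(\be-1,0)$. Let $G\in N^{p,\be}$ and $f\in H^{p+\al}(\cI)$, with $f=0$ if $\be<\al$. Then there is $U$ with $x^\al U|_{x=0}=f$ and
\[
\|U\|_{X^{p,\be}}+\|LU-G\|_{N^{p,\be_1}}\lesssim\|G\|_{N^{p,\be}}+\|f\|_{H^{p+\al}} .
\]
\end{lemma}

\begin{proof}
Put $c_\la:=\|\om_\la^\be G_\la\|_{N_\la}+\la^\al\|f_\la\|_{L^2(\cI)}$ and
\[
V^\la:=K\big(\chi(\la x/2)G_\la\big)+x^{-\al}f_\la,\qquad U^\la:=\chi(\la x)V^\la,\qquad U:=\sum_\la U^\la .
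\]
On $\{\la x\leq4\}$ the second component of $N_\la$ embeds in the first. As $\be\leq\al$, \eqref{K} gives $\sup_j\|\eta_j\om_\la^\be V^\la\|_{H^1_z}\lesssim c_\la$. Since $x_i^\al e^{-\al|i-j|}=x_j^\al\min(1,e^{2\al(i-j)})$, dominated convergence in $j$ also gives $x^\al V^\la|_{x=0}=f_\la$.

The function $U^\la$ has frequency $\la$, so $\|\om_\la^\be\pd_y^mU^\la\|_{X_\la}\lesssim\la^mc_\la$ by Bernstein's inequalities. Lemma \ref{L.sum} then bounds $U$, and \eqref{crude} identifies its boundary value. Next,
\[
LU^\la-G_\la=(\chi(\la x)-1)G_\la+[\pd_z^2,\chi(\la x)]V^\la+(L-\pd_z^2+\al^2)U^\la .
\]
The first two terms are supported where $\om_\la\sim1$, and are $O(c_\la)$ in $N_\la$. The third is supported in $\{\la x\leq2\}$, and by \eqref{L} its norm $\|\cdot\|_j$ is $O((\la x_j)^{2-\be}c_\la)$. After multiplication by $\om_\la^{\be_1}$ this is summable in $j$. Each $y$-derivative costs a factor $\la$, so Lemma \ref{L.sum} applies again.
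\end{proof}

\begin{theorem}\label{T.linear}
Let $p>\frac12$ and let $\ga$ be large. For $f\in H^{p+\al}(\cI)$ and $G\in N^{p,\al}$, the problem $Lu=G$, $x^\al u|_{x=0}=f$ has a unique solution $u=:\cS(f,G)$ in $X^{p,\al}$, and
\[
\|u\|_{X^{p,\al}}\lesssim\|f\|_{H^{p+\al}}+\|G\|_{N^{p,\al}} .
\]
Furthermore:
\begin{enumerate}
\item The supports of $f$ and $G$ propagate forward in time with finite speed.
\item If $w\in X^{p,\al}$ vanishes for $t<0$, and $Lw=0$, $x^\al w|_{x=0}=0$ for $t<T$, then $w=0$ for $t<T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence and the estimate follow from finitely many applications of Lemma \ref{L.peel} and one of Corollary \ref{C.zero}. By \eqref{crude}, only the first step contributes to the boundary value.

For uniqueness, let $f=G=0$. Suppose that $(u,u')$ is $O(x_j^s)$ in $L^2(I_j;H^{-m}(\cI))$ for $j\leq0$. This holds with $s=-\al$ and $m=0$. By \eqref{L}, $F:=(\pd_z^2-\al^2)(\chi(x)u)$ is $O(x_j^{s+2})$ in $L^2(I_j;H^{-m-2}(\cI))$. By \eqref{K}, $KF$ and its derivative are $O(x_j^{s_1})$ in the same space for all $j$, where $s_1:=\min(s+2,\al/2)$. The difference $\chi(x)u-KF$ has the form $x^{-\al}c_-(y)+x^\al c_+(y)$. Letting $x\to0$ and $x\to\infty$ shows that $c_\pm=0$.

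After at most $\al+1$ such steps the exponent is positive. So $u$ satisfies the finiteness hypothesis of Proposition \ref{P.apriori} with $P=\max(p,2\al+2)$, the region $x\geq1$ being controlled by the $X^{p,\al}$ norm. Hence $u=0$.

Statement (1) holds for $f=0$ and $G\in C^\infty_c$ by Corollary \ref{C.zero}. It extends to $G\in N^{p,\al}$ by means of cutoffs and Friedrichs mollifiers. These are uniformly bounded by Lemma \ref{L.sum}, converge on $C_c^\infty$, and enlarge supports arbitrarily little. For $f\in C^\infty_c$ we subtract $\chi(x/\ep)x^{-\al}f$, whose image under $L$ lies in $N^{p,\al}$, with $\ep$ arbitrarily small. General $f$ follow by approximation.

For (2), take $\vartheta\in C^\infty_c((-\infty,T))$ equal to $1$ on $[-1,T-\ep]$. By Corollary \ref{C.ops}, $\vartheta(t)w\in X^{p,\al}$ and $L(\vartheta w)=[L,\vartheta]w\in N^{p,\al}$. The latter vanishes for $t<T-\ep$, so $\vartheta w$ does too, by uniqueness and (1).
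\end{proof}

\section{Holography for the nonlinear equation}\label{S.nonlinear}

We now return to $\cM$. The precise form of \eqref{qrange} is that the smooth function $\Ga$ satisfies one of the following:
\begin{enumerate}
\item[(A)] $\Ga=\cO(x^q)$ with $q>\al-\frac d2$;
\item[(B)] $\mu=q=0$ and $\Ga=\Ga_0(y)+\cO(x)$, with $\Ga_0$ smooth.
\end{enumerate}
Under \eqref{qrange} this covers every $\Ga=x^q\widehat\Ga$ with $\widehat\Ga$ smooth up to the boundary. A \emph{weak solution} of \eqref{NLW} is a function in $C^0\cap H^1\loc$ that solves it in the sense of distributions.

Nirenberg's substitution is
\[
\psi=\Psi(\Ga,\phi):=\frac{1-e^{-\Ga\phi}}\Ga,\qquad \phi=-\frac{\log(1-\Ga\psi)}\Ga .
\]
The function $\Psi$ is entire and $\Psi_{\phi\phi}=-\Ga\Psi_\phi$. By the chain rule, \eqref{NLW} becomes
\[
\square_g\psi=\mu\phi\Psi_\phi+2g\big(\nabla\Ga,\nabla[\Psi_\Ga]\big)+\Psi_\Ga\square_g\Ga-\Psi_{\Ga\Ga}\,g(\nabla\Ga,\nabla\Ga).
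\]
This has the form
\begin{multline}\label{psi}
(\square_g-\mu)\psi=\mu\Ga\psi^2a_0(\Ga\psi)+\big(2\nabla\Ga+\square_g\Ga\big)\big[\psi^2a_1(\Ga\psi)\big]\\
-g(\nabla\Ga,\nabla\Ga)\,\psi^3a_2(\Ga\psi),
\end{multline}
where $\nabla\Ga$ acts as a vector field and the $a_i$ are analytic off $[1,\infty)$. Compactly supported functions in $C^0\cap H^1$ are admissible test functions. Hence weak solutions of \eqref{NLW} correspond exactly to weak solutions of \eqref{psi} with $\Ga\psi<1$.

\begin{lemma}\label{L.interior}
Two weak solutions that agree for $t<t_0$ agree at every point whose causal past meets $\{t\geq t_0\}$ in a compact subset of their common domain.
\end{lemma}

\begin{proof}
The difference $w$ of the corresponding functions $\psi$ solves $\square_gw=\operatorname{div}(Vw)+cw$ with $V$ and $c$ continuous. The adjoint equation with a smooth source has backward solutions in $H^1$ with the usual domain of dependence. Pairing them with $w$ gives the claim.
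\end{proof}

In particular, for small $T$ every weak solution that vanishes for $t<0$ is supported in $\{x\lesssim T\}$ while $t<T$. We regard it as a function on the extended patch, and we cut off $\Ga$ so that it is supported in $\{x\leq1,\ |t|\leq1\}$.

\begin{theorem}\label{T.main}
Let $g$ be asymptotically AdS, let $\al>0$, and assume \emph{(A)} or \emph{(B)}. Let
\[
l>l_*=\al+\max\Big\{\frac{n-2}2,-q\Big\}.
\]
For each $R>0$ there is $T>0$ with the following property. If $f\in H^l(\cI)$ vanishes for $t<0$ and $\|f\|_{H^l}\leq R$, then \eqref{NLW}--\eqref{BC} has a unique weak solution on $\{t<T\}$ with $x^{-d/2}\phi\in\cX^l_T$. Furthermore:
\begin{enumerate}
\item The map $f\mapsto x^{-d/2}\phi\in\cX^l_T$ is Lipschitz. If $f=0$ for $t<t_0$, then $\phi=0$ for $t<t_0$.
\item $\phi\in H^{l-\al+1/2}\loc$.
\item If $l>\frac d2$, then $|x^{-\De}\phi-f|\leq Cx^\de$ for some $\de>0$.
\end{enumerate}
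\end{theorem}

\begin{proof}
Let $p:=l-\al$. In case (A) put $\si:=q+\frac d2-\ep$, with $\ep>0$ so small that $\si\geq\al$ and $p>\frac d2-\si$. In case (B) put $\si:=\al=\frac d2$ and $\ep:=1$. Choose $p_0\in[p-1,p)$ as in Proposition \ref{P.prod}, and $\ga$ large enough for both $p_0$ and $p$. We abbreviate $\|\cdot\|_{(p)}:=\|\cdot\|_{X^{p,\al}}$.

\emph{The nonlinearity.} With $\psi=e^{\ga t}x^{d/2}u$, Equation \eqref{psi} reads $Lu=\cN(u)$. In case (A),
\[
\nabla\Ga=\cO(x^q)\pd_z+\cO(x^{q+2})\pd_y,\qquad\square_g\Ga=\cO(x^q),\qquad g(\nabla\Ga,\nabla\Ga)=\cO(x^{2q}).
\]
In case (B) these three quantities are $\cO(x)\pd_z+\cO(x^2)\pd_y$, $\cO(x)$ and $\cO(x^2)$, and the term with $\mu$ is absent. In both cases $\Ga\psi=\cO(1)\chi(x)x^\si u$. Moreover, $\cN(u)$ is a sum of operators of the form \eqref{ops} applied to functions
\[
(\chi(x)x^\si u)^m\,u\,a_i(\Ga\psi),\qquad m\in\{1,2\}.
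\]
Expand the $a_i$ in power series and use Corollary \ref{C.ops} and \eqref{prod}. If $\|u\|_{(p_0)}$ and $\|v\|_{(p_0)}$ are at most a small number $r$, we get $\cN(0)=0$ and
\begin{align}
\|\cN(u)-\cN(v)\|_{N^{p_0,\al}}&\lesssim r\|u-v\|_{(p_0)},\label{lip0}\\
\|\cN(u)-\cN(v)\|_{N^{p,\al}}&\lesssim r\|u-v\|_{(p)}+\big(\|u\|_{(p)}+\|v\|_{(p)}\big)\|u-v\|_{(p_0)}.\label{lip1}
\end{align}
The constants involve finitely many seminorms of $\Ga$, and replacing $\Ga$ by $s\Ga$ replaces $\cN(u)$ by $s^{-1}\cN(su)$. In case (A) we therefore also have:
\begin{itemize}
\item[$(*)$] If $\Ga\to0$ in $\cO(x^q)$, then $\cN$ is eventually defined on any fixed ball of $X^{p_0,\al}$, and its Lipschitz constant there tends to zero.
\end{itemize}

\emph{Existence.} In case (A), \eqref{Morrey} gives $\Ga\psi=O(x^\ep)$, so \eqref{BC} amounts to $x^\al u|_{x=0}=F$ with $F:=e^{-\ga t}f$. In case (B) the datum is $F:=e^{-\ga t}\Psi(\Ga_0,f)$. It depends on $f$ in a Lipschitz way on bounded sets of $H^l$, because $l>\frac d2$.

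The function $F_T:=F-F(\cdot-T,\cdot)$ equals $F$ for $t<T$, and
\[
\|F_T\|_{H^l}\leq2\|F\|_{H^l},\qquad\|F_T\|_{H^{p_0+\al}}\lesssim T^{p-p_0}\|F\|_{H^l}.
\]
Fix $r$ small and then $T$ small depending on $R$. By Theorem \ref{T.linear} and \eqref{lip0}, the map $u\mapsto\cS(F_T,\cN(u))$ is a contraction of ratio $\frac12$ on the ball of radius $r$ in $X^{p_0,\al}$. Its fixed point $u$ has norm at most $r/2$. By \eqref{lip1}, the iterates of $0$ are bounded in $X^{p,\al}$ by $C\|F\|_{H^l}$, and so is $u$.

The same two estimates give Lipschitz dependence, first in $X^{p_0,\al}$ and then in $X^{p,\al}$. The iterates vanish as long as $f$ does. Finally $|\Ga\psi|\leq\frac12$, and the power series for $\phi$ together with \eqref{prod} transfers these properties to $x^{-d/2}\phi$. This proves existence and (1).

\emph{Uniqueness.} Since $\Psi$ is entire, any other solution in the class corresponds to a function $u+w\in X^{p,\al}$ that solves the same problem as $u$ for $t<T$. Suppose that $w=0$ for $t<t_0$, where $0\leq t_0<T$. We show that $w=0$ up to some time $t_1>t_0$. By Theorem \ref{T.linear}, the map
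\begin{equation}\label{ext}
\tilde w\mapsto\cS\big(0,\cN(u+\tilde w)-\cN(u)\big)
\end{equation}
sends extensions of $w|_{\{t<t_1\}}$ to extensions of it, wherever it is defined. It suffices to find an extension whose iterates tend to zero.

In case (B) take $t_1=t_0+\de$ and $\tilde w:=w-w(\cdot-\de)$, the translation being in time. Then $\|\tilde w\|_{(p_0)}\lesssim\de^{p-p_0}\|w\|_{(p)}$, which is at most $r/2$ for small $\de$, and each iteration halves the norm.

In case (A), Lemma \ref{L.interior} shows that $w$ is supported in $\{x<\de/2\}$ for $t<t_1:=t_0+c\de$. We may thus compute \eqref{ext} with $\chi(x/\de)\Ga$ in place of $\Ga$. As $\de\to0$, this coefficient tends to zero in $\cO(x^{q_1})$ for every $q_1<q$, and $(*)$ applies. Note that in case (A) the argument needs no smallness of $u$, and works for every $l>l_*$.

\emph{Regularity.} Locally, $u$ has $p+\frac12$ tangential derivatives in $L^2$ and is bounded. If $u\in H^s\loc$ with $s\geq1$, then $Lu=\cN(u)\in H^{s-1}\loc$ by Moser's inequality. Since $L$ is elliptic near the conormals of the hypersurfaces $\{x=\text{const}\}$, it follows that $u\in H^{\min(s+1,\,p+1/2)}\loc$. Induction gives (2).

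If $l>\frac d2$, then \eqref{Morrey} holds with $\si=\al$, so $|x^\al u_\la-S_\la F_T|\lesssim\la^{-\de}$ for $x\leq1$. On the other hand, for small $\ep_1>0$ the equation shows that
\[
(\pd_z^2-\al^2)\big[\chi(x)(u_\la-x^{-\al}S_\la F_T)\big]
\]
is $O(\la^Cx_j^{\ep_1-\al})$ in $H^{-1/2}_z$ on each $I_j$. Inverting with $K$ as in the proof of Theorem \ref{T.linear}, we get $|x^\al u_\la-S_\la F_T|\lesssim\la^Cx^{\ep_1}$. Summing the smaller of the two bounds over $\la$ proves (3).
\end{proof}

\section{Optimality of the exponents}\label{S.sharp}

We finally show that \eqref{qrange} and \eqref{lrange} cannot be improved. By the \emph{toroidal end} we mean the metric $g=x^{-2}(dx^2-dt^2+d\te^2)$ with $\te\in(\RR/2\pi\mathbb Z)^{d-1}$, which is locally isometric to AdS.

\begin{theorem}\label{T.sharp}
Let $n\geq3$ and $\al>0$.
\begin{enumerate}
\item Let $\mu\neq0$ and $q\leq\al-\frac d2$. Let $g$ be any asymptotically AdS metric and $\Ga=x^q\widehat\Ga$, with $\widehat\Ga$ smooth up to the boundary and nonzero at $y_0\in\cI$. Then there is no weak solution near $y_0$ for which $x^{-\De}\phi$ has a finite nonzero limit at $y_0$.

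\item Let $\mu=0$ and $q<0$. On the toroidal end there are $\Ga=\cO(x^q)$ and $f\in C^\infty_c(\cI)$, vanishing for $t<0$, such that no weak solution on any set $\{t<T\}$ with $T>0$ satisfies $|\phi-f|\leq Cx^\de$ with $\de>0$.

\item Assume \eqref{qrange}. On the toroidal end there are $\Ga$ satisfying \emph{(A)} or \emph{(B)}, times $T_k\to0$, and data $f_k\in C^\infty_c(\{t>0\})$ bounded in $H^{l_*}$, such that the problem with datum $f_k$ has no solution with $x^{-d/2}\phi\in\cX^l_{T_k}$ for any $l>l_*$. If $l_*=\al+\frac{n-2}2$, one can take $f_k\to0$ in $H^{l_*}$ and $\Ga$ smooth and vanishing to infinite order at $x=0$.
\end{enumerate}
\end{theorem}

The proof of (3) shows that the solution breaks down in the interior, and cannot be continued to time $T_k$ even as a weak solution.

\begin{proof}[Proof of (1)]
Write $|V|^2:=g(V,V)$, and suppose that the limit is $c\neq0$. Pull back by $(x,y)\mapsto(rx,y_0+ry)$, and divide $\phi$ by $r^\De$ and $\Ga$ by $r^q$. We obtain solutions of
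\[
(\square_{g_r}-\mu)\phi_r=\tau\Ga_r|\nabla\phi_r|^2,\qquad\tau:=r^{q+\De}.
\]
As $r\to0$, $g_r\to x^{-2}(dx^2+h(y_0))$ and $\Ga_r\to\Ga_\infty:=\widehat\Ga(y_0)x^q$ smoothly on compact sets. Also $\phi_r\to\phi_\infty:=cx^\De$ locally uniformly. The function $\phi_\infty$ solves the linear limit equation, and $|\nabla\phi_\infty|^2=c^2\De^2x^{2\De}>0$ because $\mu\neq0$.

If $q+\De=0$, we can pass to the limit in \eqref{psi}. Then $\phi_\infty$ also solves the nonlinear limit equation, which is absurd.

If $q+\De<0$, then $\tau\to\infty$. Put $S:=-\tau\Ga_r\phi_r$, $W:=e^S$ and $\ell:=\log|\Ga_r|$. The chain rule gives
\[
\square W=2g_r\big(\nabla\ell,\nabla(WS)\big)+\big(\mu+\square\ell-|\nabla\ell|^2\big)WS-|\nabla\ell|^2WS^2 .
\]
Fix an interior point $P$. Let $\varrho$ be the Euclidean distance to $P$, let $\zeta$ be a cutoff equal to $1$ near $P$, and set $\Theta:=\Ga_\infty\phi_\infty-\varrho^2$. Testing against $\tau^{-2}\zeta e^{\tau\Theta}$ yields
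\[
0=\int_{\operatorname{supp}\zeta}\Big(\zeta\,\big|\nabla\Theta+\tau^{-1}S\nabla\ell\big|^2+O(\tau^{-1})\Big)We^{\tau\Theta}\,d\mathrm{vol}.
\]
We have $We^{\tau\Theta}=e^{-\tau(\varrho^2+o(1))}$ uniformly, so these positive measures, once normalized, converge to the Dirac mass at $P$. The expression in parentheses converges uniformly, and its limit at $P$ is $\Ga_\infty^2|\nabla\phi_\infty|^2>0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of (2)]
Take disjoint open intervals $J_k\subset(0,1)$ that tend to $0$. We define $f$ and $\Ga$ for $t\in J_k$, omitting $k$ from the notation, and let them vanish for all other times. Choose nonnegative functions $\be,\vartheta,\tilde\vartheta,b\in C^\infty_c(J_k)$ and $c\in(0,1)$ such that:
\begin{itemize}
\item $\be\not\equiv0$, and $\vartheta=1$ and $b=0$ near $\operatorname{supp}\be$;
\item $\tilde\vartheta=1$ near $\operatorname{supp}\vartheta$;
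\item $b\geq2c$ on $\operatorname{supp}\pd_t\vartheta$, and $\|b\|_{C^k}\leq2^{-k-1}$.
\end{itemize}
Fix $\kappa>(2k+d)/c$. For a large integer $\la$, set
\[
f:=b(t)+\la^{-2k}\be(t)\cos\la(\te_1-t),\qquad\Ga:=\kappa\log\la\cdot\tilde\vartheta(t)\,\chi(\la^{1/4}x).
\]
If $\la$ grows fast enough with $k$, then $f$ is smooth, $|f|\leq1$, and $\Ga=\cO(x^q)$ because $q<0$. We also require $k\la^{-1/(4k)}\leq c$.

Suppose there is a solution as in the statement. For large $k$, the last requirement gives $|\phi-f|\leq c$ on $\{t\in\operatorname{supp}\vartheta,\ x<\la^{-1/4}\}$. On this set $\Ga$ is constant, so $W:=\la^{-\kappa\phi}$ solves $\square_gW=0$. Moreover $W\leq\la^{2\kappa}$ there, and $W\leq\la^{-c\kappa}$ where $\pd_t\vartheta\neq0$.

Fix a nonzero function $0\leq a\in C^\infty_c((0,1))$. Let $\mathsf j(s):=s^{d/2}\mathrm J_{d/2}(s)$, where $\mathrm J$ is the Bessel function, and consider the exact linear solution
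\[
\zeta_0:=e^{-i\la\te_1}\int e^{it\sqrt{\la^2+\la s^2}}\,\mathsf j(\la^{1/2}sx)\,a(s)\,ds=x^d\la^{\frac d2}e^{i\la(t-\te_1)}n_\la(t)+\cO(x^{d+2}).
\]
Since $0\leq t(\sqrt{\la^2+\la s^2}-\la)\leq\frac12$, we have $\operatorname{Re}n_\la\sim|n_\la|\sim1$. Put $\zeta:=\vartheta(t)\chi(3\la^{1/4}x)\zeta_0$. Here $\square_g=\pd_z^2-d\,\pd_z+x^2(\De_\te-\pd_t^2)$ and $d\mathrm{vol}=x^{-d}dz\,dy$. Test the equation for $W$ against $(1-\chi(x/\ep))\zeta$ and let $\ep\to0$. This gives
\[
-d\,\la^{\frac d2}\int\la^{-\kappa f}\vartheta\,e^{i\la(t-\te_1)}n_\la\,dy=\int W\,\square_g\zeta\,d\mathrm{vol}.
\]

On the left, the integral in $\te_1$ vanishes off $\operatorname{supp}\be$. Expanding the exponential on $\operatorname{supp}\be$ shows that the left side has modulus $\gtrsim\la^{-2k}$. On the right, the terms in which $\vartheta$ is differentiated contribute $O(\la^{d-c\kappa})$. The other terms are supported where $\la^{1/2}x\sim\la^{1/4}$. There $\zeta_0$ and $\zeta_0'$ are $O(\la^{-\infty})$, by integration by parts in $s$. The constants do not depend on $\la$ or $\phi$, so choosing each $\la$ large enough gives a contradiction.
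\end{proof}

\begin{proof}[Proof of (3)]
We may assume $q>\al-\frac d2$, since the case $\mu=q=0$ follows from the case $\mu=0$, $q=1$. Fix $\Ga_*\in C^\infty_c((\frac12,2))$ with $0\leq\Ga_*\leq1$ and $\Ga_*=1$ on $[0.7,1.3]$. Fix also an integer $N>\frac d2+1$, and put $l_0:=\al+\frac{d-1}2$.

\emph{Step 1: a focusing wave.} For now let $\te\in\RR^{d-1}$, and write $\xi=(\xi_1,\bar\xi)\in\RR^d$. Take $a\in C^\infty_c(\{|\bar\xi|<\xi_1/10\})$ with $\int a=2$. Since $|\xi|^{-d/2}$ is not square integrable on this cone, $\||\xi|^{d/2}a\|_{L^2}$ can be made arbitrarily small.

Let $\mathsf h$ be the multiple of $s^{1/2}H^{(1)}_\al(s)$ that is asymptotic to $e^{is}$ at infinity, where $H^{(1)}_\al$ is the Hankel function. Then
\[
\psi^\la:=x^{\frac{d-1}2}\operatorname{Re}\int e^{i\la(\bar\xi\cdot\te-|\xi|(t-2)-\xi_1)}\,\mathsf h(\la\xi_1x)\,a(\xi)\,d\xi
\]
solves the linear equation. As $\mathsf h(s)\sim c_\al s^{1/2-\al}$ at $0$, Plancherel's theorem shows that for large $\la$ the boundary value $f^\la$ of $x^{-\De}\psi^\la$ satisfies
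\begin{equation}\label{fnorm}
\|f^\la\|_{H^{l_0}}\leq C\||\xi|^{d/2}a\|_{L^2},
\end{equation}
with $C$ independent of $a$.

The function $e^{-is}\mathsf h(s)$ and its $s\pd_s$-derivatives are $O((s/(1+s))^{1/2-\al})$. By nonstationary phase, $x^{-\De}\psi^\la$ and its derivatives in $(z,y)$ are therefore $O(\la^{-\infty})$ on bounded sets away from the rays $(x-1,\te)=(t-2)\xi/|\xi|$, $\xi\in\operatorname{supp}a$. These rays meet the boundary at times in $[0.99,1]$. On the slices of the cone
\[
\Omega:=\{1.4\leq t\leq2,\ |(x-1,\te)|\leq2.1-t\},
\]
the expansion of $\mathsf h$ at infinity, Plancherel's theorem and stationary phase give
\[
\|\psi^\la\|_{H^m}\lesssim\la^{m-\frac d2},\qquad|\psi^\la|\lesssim1,\qquad|\psi^\la|\lesssim\la^{-\frac12}\ \text{ if }t\leq1.8 .
\]
At $t=2$ we have $\psi^\la\geq\frac32$ on a ball $B_\la$ of radius $c/\la$ centered at $(1,0)$.

Let $\tilde f:=\vartheta f^\la$, where $\vartheta(y)$ is supported in $\{0.9<t<4,\ |\te|<2\}$ and equals $1$ on $\{0.95\leq t\leq3,\ |\te|\leq1\}$. For $t<3$, the function $\vartheta\chi(x/3)\psi^\la$ solves the linear problem with datum $\tilde f$ up to an error $O(\la^{-\infty})$. Apply Theorem \ref{T.linear} on a large torus, and use the equation to estimate normal derivatives. It follows that the forward linear solution differs from $\psi^\la$ by $O(\la^{-\infty})$ in $C^N$ near the base of $\Omega$. By finite speed of propagation, for $t<3$ this solution does not depend on the size of the torus.

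\emph{Step 2: breakdown.} Let $\la$ be large. Consider a solution for the coefficient $\Ga_*(x)$ that is defined for $t\leq1.4$ near the base of $\Omega$, and is within $\la^{-d}$ of $\psi^\la$ in $C^N$ there. Suppose that it vanishes on the support of $\Ga_*$ at these times, so that $\psi=\phi$. We claim that it has no continuation to a neighborhood of $\Omega$ as a weak solution.

Suppose it has one. Put $v:=\psi-\psi^\la$ and, on the slices of $\Omega$,
\[
\cE(t):=\sum_{m=1}^N\la^{\frac d2-m}\|(v,\pd_tv)\|_{H^m\times H^{m-1}} .
\]
Splitting at frequency $\la$ gives $\|v\|_{L^\infty}\lesssim\sqrt{\log\la}\,\cE$. While $|\psi|\leq\frac12$, Moser's inequality bounds the right side of \eqref{psi} in $H^{m-1}$ by $C\|\psi\|_{L^\infty}\|\psi\|_{H^m}$. So, while $t\leq1.8$ and $\cE\leq\la^{-1/3}$, the $H^N$ solution with the given data satisfies
\[
\cE(t)\lesssim\la^{-\frac12}+\sqrt{\log\la}\int_{1.4}^t\cE .
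\]
By Gronwall's inequality it persists until $t=1.8$ with $\cE\leq\la^{-1/3}$. It equals the weak solution by Lemma \ref{L.interior}.

For $t\geq1.8$ we have $\Ga_*=1$ in $\Omega$. Thus $\psi<1$ and $\square_g\psi=-\mu(1-\psi)\log(1-\psi)$, so $|(\square_g-\mu)v|\lesssim|\psi|^{1+1/d}$. By Sobolev's inequality, this is $O(\la^{-d/2}+\|v\|_{H^1}^{1+1/d})$ in $L^2$. The energy inequality and a continuity argument give $\|v(2)\|_{H^1}\lesssim\la^{2/3-d/2}$. But $|v(2)|\geq\frac12$ on $B_\la$. The inequalities of H\"older and Sobolev now yield
\[
\la^{-\frac d2}\lesssim\|v(2)\|_{L^2(B_\la)}\lesssim\la^{-\frac34}\|v(2)\|_{H^1}\lesssim\la^{-\frac d2-\frac1{12}},
\]
which is false for large $\la$.

\emph{Step 3: rescaling.} For small radii with $r_{k+1}<r_k/10$, set
\[
\Ga:=\sum_km_k\Ga_*(x/r_k),\qquad f_k(y):=m_k^{-1}r_k^{-\De}\tilde f(y/r_k),\qquad T_k:=3r_k .
\]
The substitution $\phi\mapsto m_k\phi(r_k\,\cdot)$ turns the $k$th term of $\Ga$ into $\Ga_*$ and $f_k$ into $\tilde f$. Also
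\[
\|f_k\|_{H^{l_*}}\lesssim m_k^{-1}r_k^{\al-l_*}\|\tilde f\|_{H^{l_*}} .
\]
If $l_*=\al-q>l_0$, take $m_k:=r_k^q$ and the same $a$ and $\la$ for all $k$. Then $f_k$ is bounded in $H^{l_*}$. If $l_*=l_0$, take $m_k:=e^{-1/r_k}$. Once $r_k$ is known, use \eqref{fnorm} to choose $a$, and then $\la$, so that $\|f_k\|_{H^{l_*}}\leq1/k$. In both cases $\Ga=\cO(x^q)$, and $\la$ is taken large enough for Steps 1 and 2.

It remains to choose $r_{k+1}$ after $r_k$ and $f_k$. As $r_{k+1}\to0$, the sum $\Ga_{>k}$ of the later terms tends to zero in $\cO(x^{q_1})$ for every $q_1<q$, uniformly in the later radii. Fix a large $p$. By $(*)$ and Theorem \ref{T.linear}, the problem with coefficient $\Ga_{>k}$ and datum $f_k$ then has a solution on $\{t<T_k\}$, which converges to the linear one in $\cX^{p+\al}_{T_k}$. Both solve the linear equation for $x>r_k/4$, so they converge in $C^N$ near the base of $r_k\Omega$. We take $r_{k+1}$ so small that the rescaled solution is as close to $\psi^\la$ as Step 2 requires.

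This solution is supported in $\{x\leq t-0.9r_k\}$ by Lemma \ref{L.interior}. For $t<1.4r_k$ it therefore solves the problem with the full coefficient $\Ga$. By the uniqueness argument for case (A), every solution with $x^{-d/2}\phi\in\cX^l_{T_k}$ and $l>l_*$ coincides with it there. Only the $k$th term of $\Ga$ is nonzero on $r_k\Omega$, so Step 2 shows that no such solution exists.
\end{proof}

\end{document}
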